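\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\JJ}{\mathbb J}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
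\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Global fluctuations for non-colliding processes\\ beyond polynomial test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duits proved a Central Limit Theorem for multi-time linear statistics of determinantal processes whose recurrence matrices have limits along the diagonals. Outside the case of orthogonal polynomials, the test functions had to be polynomials. We remove this restriction. The main tool is a sharp variance bound for biorthogonal ensembles that depends only on the length of the recurrence, and that comes from an inequality for quaternion determinants. If the points stay in a bounded set with high probability, it gives the Central Limit Theorem for test functions in the Besov space $B^1_{1,1}$. We show that the theorem fails in $B^{1/p}_{p,p}$ for every $p>1$. For non-colliding processes we allow $C^1$ functions, and for symmetric kernels $H^s$ functions with $s>1/2$, in both cases without any tail assumption. The exponent $1/2$ is again sharp. In all these situations the limiting symbols are real on nested Jordan curves, and the fluctuations are those of the Gaussian Free Field along these curves.
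\end{abstract}

\section{Introduction}

The global fluctuations of many random surfaces in integrable probability are described by the Gaussian Free Field, see for instance \cite{BF,BG}. For surfaces built from non-colliding paths, Duits \cite{D} found a general mechanism behind this, extending the single-time results of Breuer and Duits \cite{BD}. If the biorthogonal functions of the model satisfy finite term recurrences with converging coefficients, then linear statistics with polynomial test functions are asymptotically Gaussian. This approach was developed further by Lambert \cite{L} and by Duits, Fahs and Kozhan \cite{DFK}.

Polynomials cannot be localized, so other test functions are needed to study the surface itself. In \cite{BD,D,L} the step to $C^1$ functions is made only for orthogonal polynomials, and in \cite{D} the same is true for the identification of the Gaussian Free Field. The reason is that the variance of a linear statistic at a fixed time equals
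\begin{equation}\label{eq:varK}
\frac12\iint (f(x)-f(y))^2K(x,y)K(y,x)\dd\mu(x)\dd\mu(y),
\end{equation}
and the product $K(x,y)K(y,x)$ need not be positive if the kernel is not symmetric. There is a second obstacle, pointed out in \cite[Section 2]{L}. The limiting variance is expressed through $f(a(\zeta))$ for $|\zeta|=1$, where the symbol $a$ is in general not real, so it is not clear what it should be when $f$ is not analytic. To our knowledge, the general theorems for non-symmetric kernels have remained restricted to polynomials. \emph{In this paper we overcome both obstacles, and we find the exact regularity threshold on the scale of spaces $B^{1/p}_{p,p}$.}

We illustrate the results with a model from \cite[Section 3.2]{D}. Let $V$ be a convex polynomial of positive even degree and sample $n$ points with density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_j\ee^{-nV(x_j)}$. Let them evolve as non-colliding Ornstein--Uhlenbeck processes $x_j(t)$, scaled so that $V(x)=x^2/2$ is stationary. If the initial points fill the interval $[c_0-2c_1,c_0+2c_1]$, then the symbol at time $t$ is
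$$
a_t(\zeta)=\ee^{-t}J(\zeta)+2\sinh t\,\big(V'(J(\zeta))\big)_+,\qquad J(\zeta)=c_0+c_1(\zeta+1/\zeta),
$$
where $(\cdot)_+$ keeps the non-negative powers of $\zeta$. For this model \cite{D} covers polynomial test functions. Our results give the following.

\begin{proposition}\label{prop:intro}
For each $t\ge0$ there is a unique Jordan curve around the origin on which $a_t$ is real, and these curves are nested. Let $\gamma_t$ be the upper half of the curve. If $t_1<\dots<t_N$ and $f_1,\dots,f_N$ are $C^1$ functions with polynomially bounded derivatives, then $\sum_{m,j}f_m(x_j(t_m))$ minus its mean converges in distribution to a centered Gaussian with variance
$$
\frac1{2\pi^2}\sum_{m,m'=1}^N\int_{\gamma_{t_m}}\int_{\gamma_{t_{m'}}}\log\left|\frac{\zeta-\bar\omega}{\zeta-\omega}\right|\dd f_{m'}(a_{t_{m'}}(\omega))\dd f_m(a_{t_m}(\zeta)).
$$
\end{proposition}

The logarithm is $2\pi$ times the Green's function of the upper half-plane, so this is the Gaussian Free Field.

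For symmetric kernels we also go well below $C^1$, down to $H^s$ with $s>1/2$. Regularity close to $H^{1/2}$ was reached earlier for particular models: by Sosoe and Wong \cite{SW} for the GUE, and in the bulk by Landon and Sosoe \cite{LS} for Wigner matrices and by Zhang \cite{Z} for Gaussian $\beta$-ensembles. Our result applies to every orthogonal polynomial ensemble with converging recurrence coefficients, edges included.

\subsubsection*{Overview of the rest of the paper}
Section~\ref{sec:results} contains the model and the main results, and Section~\ref{sec:examples} some examples. The variance bound is proved in Section~\ref{sec:quat}. Section~\ref{sec:special} gives further bounds for non-colliding and for symmetric ensembles. In Section~\ref{sec:symbol} we show how a variance bound constrains the symbols. The limit theorems and the counterexamples are proved in Section~\ref{sec:proofs}. Theorem and section numbers for \cite{D} refer to its arXiv version.

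\section{Statement of results}\label{sec:results}

\subsection{The model}

We work with the models of \cite{D}. These are probability measures on $(\bbR^n)^N$ of the form
\begin{equation}\label{eq:model}
\frac1{(n!)^N}\det\big(\phi_{j,1}(x_{1,k})\big)\prod_{m=1}^{N-1}\det\big(T_m(x_{m,i},x_{m+1,k})\big)\det\big(\psi_{j,N}(x_{N,k})\big)\prod_{m,k}\dd\mu_m(x_{m,k}),
\end{equation}
where $0\le j<n$ and $1\le i,k\le n$. The $\mu_m$ are $\sigma$-finite Borel measures and all functions are real. Each $T_m$ is the kernel of a bounded operator $\mathcal T_m:L^2(\mu_m)\to L^2(\mu_{m+1})$. We set $\phi_{j,m+1}=\mathcal T_m\phi_{j,m}$ and $\psi_{j,m}=\mathcal T_m^*\psi_{j,m+1}$, and we normalize so that $\int\phi_{j,m}\psi_{l,m}\dd\mu_m=\delta_{jl}$.

By Andr\'eief's identity, the points on a subset of the levels again have a law of the form \eqref{eq:model}. In particular a single level is a \emph{biorthogonal ensemble}: a probability measure
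\begin{equation}\label{eq:BE}
\frac1{n!}\det\big(\phi_j(x_k)\big)\det\big(\psi_j(x_k)\big)\prod_{k=1}^n\dd\mu(x_k),
\end{equation}
with real $\phi_j,\psi_j\in L^2(\mu)$ and $\int\phi_j\psi_l\dd\mu=\delta_{jl}$. All data may depend on $n$.

\begin{assumption}\label{ass}
The families $\phi_{j,m}$ and $\psi_{j,m}$ extend to biorthogonal families indexed by all $j\ge0$, related by the $\mathcal T_m$ as above, and
$$
x\phi_{k,m}(x)=\sum_{|l-k|\le\rho}(\JJ_m)_{kl}\,\phi_{l,m}(x),
$$
with $\rho$ independent of $n$ and $m$.
\end{assumption}

We write $X_m(f)=\sum_kf(x_{m,k})$ and $\overline X_m(f)=X_m(f)-\EE X_m(f)$, and we drop the index $m$ for a single ensemble. The main hypothesis of \cite{D} is that
\begin{equation}\label{eq:toeplitz}
\lim_{n\to\infty}(\JJ_m)_{n+k,n+l}=a^{(m)}_{l-k},\qquad k,l\in\bbZ .
\end{equation}
The Laurent polynomial $a^{(m)}(\zeta)=\sum_la_l^{(m)}\zeta^l$ is the \emph{symbol} of level $m$. Let $[F]_k$ be the coefficient of $\zeta^k$ in $F$. We use the following result as an input. Its proof in \cite{D} is by convergence of cumulants.

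\begin{theorem}[{\cite[Theorem 2.3]{D}}]\label{th:duits}
Suppose that Assumption~\ref{ass} and \eqref{eq:toeplitz} hold. Then the variables $\overline X_m(f)$, with $f$ a polynomial, converge jointly in distribution and in moments to centered Gaussians. For $m\le m'$, the limiting covariance of $\overline X_m(f)$ and $\overline X_{m'}(g)$ is
\begin{equation}\label{eq:sigma}
\sigma_{m,m'}(f,g)=\sum_{k\ge1}k\,[f\circ a^{(m)}]_k\,[g\circ a^{(m')}]_{-k}.
\end{equation}
\end{theorem}

We have numbered the diagonals in \eqref{eq:toeplitz} so that \eqref{eq:sigma} is the limit of the exact covariance $\sum_{i<n\le j}f(\JJ_m)_{ij}\,g(\JJ_{m'})_{ji}$.

\subsection{A variance bound for biorthogonal ensembles}

Let $W$ be the span of $\phi_0,\dots,\phi_{n-1}$ in \eqref{eq:BE}. We call
$$
r=\dim(W+xW)-n
$$
the \emph{defect} of the ensemble, with functions identified if they agree $\mu$-almost everywhere. Under Assumption~\ref{ass}, each level has defect at most $\rho$.

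For $p\ge1$, let $\cB_p$ be the space of real continuous functions that vanish at infinity and satisfy
$$
[f]_p^p:=\int_0^\infty\int_\bbR|f(x+t)-2f(x)+f(x-t)|^p\,\frac{\dd x\dd t}{t^2}<\infty .
$$
This is the seminorm of the Besov space $B^{1/p}_{p,p}$. It is invariant under dilations, and for $p=2$ it is a multiple of the $H^{1/2}$ seminorm. A compactly supported function is in $\cB_1$ if it is $C^{1+\eps}$, or in $H^{1+\eps}$, or continuous and piecewise $C^2$. For complex random variables we put $\Var Y=\EE|Y-\EE Y|^2$.

\begin{theorem}\label{th:var}
For every biorthogonal ensemble of defect at most $r$,
\begin{equation}\label{eq:resolvent}
\Var\sum_{k=1}^n\frac1{z-x_k}\le\frac{r^2}{4(\im z)^2},\qquad z\in\bbC\setminus\bbR .
\end{equation}
The constant is best possible for each $r$. Moreover, for $f\in\cB_1$,
\begin{equation}\label{eq:conc}
\Var X(f)\le\frac{r^2}4[f]_1^2\qquad\text{and}\qquad\EE\,\ee^{\overline X(f)}\le\exp\Big(\frac{r^2}8[f]_1^2\Big).
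\end{equation}
\end{theorem}

These bounds do not involve $n$, the measure $\mu$, the functions $\psi_j$ or the size of the recurrence coefficients. They hold on all scales.

\subsection{Fluctuations of linear statistics for fixed $N$}

We say that level $m$ is
\begin{itemize}
\item \emph{confined} if $\PP(\max_k|x_{m,k}|>R)\to0$ for some fixed $R$;
\item \emph{totally positive} if, for each $n$, both $\det(\phi_{j,m}(x_k))$ and $\det(\psi_{j,m}(x_k))$ have a constant weak sign for almost all $x_1<\dots<x_n$;
\item \emph{symmetric} if, for each $n$, the families $\{\phi_{j,m}\}_{j<n}$ and $\{\psi_{j,m}\}_{j<n}$ have the same span.
\end{itemize}
A level is \emph{regular} if it has at least one of these properties.

Total positivity is the usual situation for non-colliding processes. If each determinant in \eqref{eq:model} is non-negative at ordered arguments, as in the Karlin--McGregor formula, then all levels are totally positive by Andr\'eief's identity. A level is also totally positive if one of its two families spans the polynomials of degree less than $n$, since the density \eqref{eq:BE} is non-negative. The orthogonal polynomial models of \cite{D} are symmetric.

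A function is \emph{admissible} for a regular level if it is a finite sum of functions of the following types:
\begin{enumerate}
\item[(i)] polynomials, and compactly supported functions in $\cB_1$;
\item[(ii)] if the level is totally positive or symmetric, $C^1$ functions with polynomially bounded derivative;
\item[(iii)] if the level is symmetric, compactly supported continuous functions in $H^s$ for some $s>1/2$.
\end{enumerate}

\begin{theorem}\label{th:main}
Suppose that Assumption~\ref{ass} and \eqref{eq:toeplitz} hold and that all levels are regular. Then the variables $\overline X_m(f)$, with $f$ admissible for level $m$, converge jointly in distribution to centered Gaussians, and their covariances converge as well.
\end{theorem}

We keep the notation $\sigma_{m,m'}(f,g)$ for the limiting covariance. It depends only on the symbols and is computed in Theorem~\ref{th:GFF}.

\begin{remark}
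The $C^1$ result in \cite[Theorem 2.5]{D} is for orthogonal polynomials. It assumes that $\EE X_m(|x|^k1_{\bbR\setminus E})=o(1/n)$ for a compact set $E$ and all $k$, which is much stronger than confinement. Under that assumption, $\EE X_m(g)^2\le n\,\EE X_m(g^2)\to0$ for every polynomially bounded $g$ that vanishes on $E$. So that result is contained in Theorem~\ref{th:main}.
\end{remark}

The next theorem shows that the exponent $p=1$ in (i) and the condition $s>1/2$ in (iii) cannot be improved.

\begin{theorem}\label{th:sharp}
There are two sequences of totally positive ensembles on $[0,1]$ that satisfy Assumption~\ref{ass} with $N=1$ and $\rho=2$, satisfy \eqref{eq:toeplitz} with $a(\zeta)=(1+\zeta)^4/(16\zeta^2)$, and have the following properties.
\begin{enumerate}
\item[(a)] For the first sequence, there is a compactly supported $f\in\bigcap_{p>1}\cB_p$ such that $X(f)-c_n$ is not tight for any choice of constants $c_n$.
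\item[(b)] The second sequence is symmetric, and the same failure occurs for a compactly supported continuous $f\in H^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Two questions remain open for levels that are neither totally positive nor symmetric. We do not know whether every compactly supported $C^1$ function can be allowed, nor whether confinement can be dropped.
\end{remark}

The comparison principle \cite[Theorem 2.2]{D}, in which no limit is assumed, extends in the same way.

\begin{corollary}\label{cor:compare}
Consider two sequences of models with the same $N$ that satisfy Assumption~\ref{ass} and have all levels confined. Suppose that for all $m,k,l$ the entries $(\JJ_m)_{n+k,n+l}$ and $(\widetilde\JJ_m)_{n+k,n+l}$ are bounded and their difference tends to zero. If $f_1,\dots,f_N$ are sums of functions of type (i), then for each moment of $\sum_m\overline X_m(f_m)$, the difference between the two models tends to zero.
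\end{corollary}

The proofs of Theorems~\ref{th:main} and~\ref{th:sharp} and of Corollary~\ref{cor:compare} are in Section~\ref{sec:proofs}.

\subsection{Varying $N_n$}

Now let $N=N_n$, and take partitions $0=t_1<\dots<t_{N_n+1}=1$ whose mesh tends to zero. Let $a_l(t)$ be continuous functions on $[0,1]$. We write $\sigma_{t,t'}$ for the limiting covariance that belongs to the symbols $\sum_la_l(t)\zeta^l$ and $\sum_la_l(t')\zeta^l$.

\begin{corollary}\label{cor:varying}
Suppose that Assumption~\ref{ass} holds and that $\max_m|(\JJ_m)_{n+k,n+l}-a_{l-k}(t_m)|\to0$ for all $k,l$. Suppose also that all levels are totally positive, or that $\max_m\PP(\max_k|x_{m,k}|>R)\to0$ for some $R$. Let $g_t\in\cB_1$ be compactly supported and continuous in $t$ with respect to $[\cdot]_1$. Then, in distribution,
$$
\sum_{m=1}^{N_n}(t_{m+1}-t_m)\overline X_m(g_{t_m})\to N\Big(0,\int_0^1\!\!\int_0^1\sigma_{t,t'}(g_t,g_{t'})\dd t\dd t'\Big).
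$$
\end{corollary}

\begin{proof}
Put $Z_n(t)=\overline X_m(g_{t_m})$ for $t\in[t_m,t_{m+1})$, so that the sum is $\int_0^1Z_n(t)\dd t$. Take finitely many convergent sequences of times $s_n^i\to s^i$. Along any subsequence on which the corresponding levels have a fixed relative order, these levels form a model to which Theorem~\ref{th:main} applies. By \eqref{eq:conc} we may replace the test functions by $g_{s^i}$. Hence $(Z_n(s_n^i))_i$ converges, together with its covariances, to a Gaussian vector with covariances $c(s^i,s^j)=\sigma_{s^i,s^j}(g_{s^i},g_{s^j})$.

Since the sequences were arbitrary, $c$ is continuous and $\Cov(Z_n(s),Z_n(s'))\to c(s,s')$ uniformly. Therefore $\int Z_n$ is approximated in $L^2$, uniformly for large $n$, by Riemann sums with a fixed number of points. These sums are asymptotically Gaussian, and the statement follows.
\end{proof}

\subsection{Connection to the Gaussian Free Field}

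We call a symbol \emph{non-degenerate} if it contains both positive and negative powers of $\zeta$. If $a^{(m)}$ is degenerate, then \eqref{eq:sigma} vanishes for $m'=m$, and the limits in Theorem~\ref{th:main} are zero on that level.

\begin{theorem}\label{th:GFF}
In the setting of Theorem~\ref{th:main}, the following holds for the levels with a non-degenerate symbol.
\begin{enumerate}
\item[(a)] There is a unique Jordan curve $\Gamma_m$ around the origin on which $a^{(m)}$ is real. It is piecewise analytic and symmetric about $\bbR$. Its part $\gamma_m$ in the closed upper half-plane is an arc from the positive to the negative half-axis.
\item[(b)] If $m<m'$, then the interior of $\Gamma_{m'}$ is contained in the interior of $\Gamma_m$.
\item[(c)] For admissible $C^1$ functions $f$ and $g$,
\begin{equation}\label{eq:green}
\sigma_{m,m'}(f,g)=\frac1{2\pi^2}\int_{\gamma_m}\int_{\gamma_{m'}}\log\left|\frac{\zeta-\bar\omega}{\zeta-\omega}\right|\dd g(a^{(m')}(\omega))\dd f(a^{(m)}(\zeta)).
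\end{equation}
For general admissible $f$ and $g$, the covariance is the limit of \eqref{eq:green} along their mollifications.
\end{enumerate}
\end{theorem}

Let $h_m(x)=\#\{k:x_{m,k}\le x\}$ be the height function. Let $\mathfrak G$ be the Gaussian Free Field on the upper half-plane, with covariance $\frac1{2\pi}\log|(\zeta-\bar\omega)/(\zeta-\omega)|$. Summation by parts gives $\overline X_m(f)=-\int(h_m-\EE h_m)\dd f$. The two theorems therefore say that, jointly in $m$ and $f$,
$$
\sqrt\pi\int_\bbR(h_m-\EE h_m)\dd f\;\to\;\int_{\gamma_m}\mathfrak G\dd(f\circ a^{(m)}).
$$
For orthogonal polynomials the $\Gamma_m$ are concentric circles, and we recover the coordinates used in \cite{D}. Symbols that are real on a Jordan curve were studied by Shapiro and \v Stampach \cite{SS} in connection with Toeplitz matrices with real spectrum. Here that property is a conclusion.

\section{Examples}\label{sec:examples}

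\begin{example}[A non-stationary process]
Consider the model of Proposition~\ref{prop:intro}. It is shown in \cite[Section 3.2]{D} that Assumption~\ref{ass} and \eqref{eq:toeplitz} hold with the symbols $a_{t_m}$. These symbols are non-degenerate. The $\psi_{j,m}$ are polynomials of degree $j$, so every level is totally positive. Proposition~\ref{prop:intro} is thus a special case of Theorems~\ref{th:main} and~\ref{th:GFF}. No estimate on the largest particle is needed. \hfill$\blacksquare$
\end{example}

\begin{example}[Orthogonal polynomial ensembles]
Suppose that the Jacobi coefficients with index $n+k$ converge for each fixed $k$. Then the Central Limit Theorem holds for all compactly supported $f\in H^s$, $s>1/2$. The measure may be discrete or singular, and it may have unbounded support. The same is true for the multi-time statistics of the stationary processes and of the lozenge tilings in \cite[Sections 3.1 and 3.3]{D}. \hfill$\blacksquare$
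\end{example}

\begin{example}[Polynomial ensembles]
If $W$ consists of the polynomials of degree less than $n$, then the defect is at most $1$, whatever the $\psi_j$ are. So Theorem~\ref{th:var} holds with $r=1$ for all polynomial ensembles. This complements the variance bounds in \cite[Section 4]{H}.

Multiple orthogonal polynomial ensembles are of this type. In \cite{DFK} a Central Limit Theorem with polynomial test functions is proved for them when the nearest neighbor recurrence coefficients converge. The recurrence matrices are not banded there. However, the proof of \eqref{eq:C1} below uses only total positivity and the fact that the limiting variance of $X(x^j)$ grows at most exponentially in $j$. The latter is clear from the contour integrals for the variance in \cite{DFK}. By polynomial approximation, their theorem therefore extends to all functions of type (ii). \hfill$\blacksquare$
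\end{example}

\section{From linear statistics to quaternion determinants}\label{sec:quat}

In this section we prove Theorem~\ref{th:var}. We regard $\phi$ and $\psi$ as column vectors of length $n$ and put $T(g)=\int g\,\phi\psi^T\dd\mu$. For bounded complex $g$, Andr\'eief's identity gives
\begin{equation}\label{eq:andreief}
\EE\prod_kg(x_k)=\det T(g).
\end{equation}
In particular $|\det T(g)|\le1$ if $|g|=1$. The key observation is that this inequality survives when $g$ takes values in the quaternions. The idea of using quaternion weights comes from Kenyon's work on the double-dimer model \cite{Ke}.

\subsection{A Cauchy--Binet inequality}

Write a square quaternion matrix as $A=A_1+A_2\mathbf j$ with complex $A_1$ and $A_2$, and set
$$
D(A)=\left|\det\begin{pmatrix}A_1&A_2\\-\overline{A_2}&\overline{A_1}\end{pmatrix}\right|^{1/2}.
$$
The map from $A$ to the block matrix is a ring homomorphism. Hence $D$ is multiplicative and factorizes over block triangular matrices. It equals $|\det A|$ for real $A$, and $D(q)=|q|$ for a single quaternion. This is the Dieudonn\'e determinant, see \cite{Al,Ar}.

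It is classical that $D$ is subadditive in each row. To see this for the last row $\alpha$, choose a column vector $v\neq0$ that is annihilated by the other rows, and an invertible matrix $V$ with last column $v$. Then $AV$ is block triangular, so $D(A)=c\,|\alpha v|$ with $c$ independent of $\alpha$.

\begin{lemma}\label{lem:dia}
Let $q$ be a measurable function with values in the unit quaternions. Then
\begin{equation}\label{eq:dia}
D\Big(\int q\,\phi\psi^T\dd\mu\Big)\le\frac1{n!}\int\big|\det(\phi_j(x_k))\det(\psi_j(x_k))\big|\prod_k\dd\mu(x_k)
\end{equation}
for all real $\phi_j,\psi_j\in L^2(\mu)$. For a biorthogonal ensemble the right-hand side equals $1$.
\end{lemma}

\begin{proof}
Both sides are continuous under $L^2$ approximation of $\phi,\psi$ and uniform approximation of $q$. So we may assume that all three are simple functions. The claim then reads
$$
D(\Phi Q\Psi^T)\le\sum_{|S|=n}|\det\Phi_S\det\Psi_S|.
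$$
Here $\Phi$ and $\Psi$ are real $n\times M$ matrices, $Q$ is diagonal with unit quaternions $q_1,\dots,q_M$ as entries, and $S$ runs over sets of columns. By taking a Schur complement,
$$
D(\Phi Q\Psi^T)=D\begin{pmatrix}Q^{-1}&\Psi^T\\\Phi&0\end{pmatrix}.
$$
Split each of the first $M$ rows into its part in $Q^{-1}$ and its part in $\Psi^T$, and use subadditivity. We get one term for each set $S\subset\{1,\dots,M\}$ of rows in which the second part is kept. In that term, multiply each row $i\notin S$ on the left by $q_i$. This does not change $D$, and it makes the matrix real. Its determinant is
$$
\pm\det\begin{pmatrix}0&\Psi_S^T\\\Phi_S&0\end{pmatrix},
$$
which vanishes if $|S|\neq n$ and equals $\pm\det\Phi_S\det\Psi_S$ if $|S|=n$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:var}}

\begin{proof}[Proof of \eqref{eq:resolvent}]
Let $u(x)=u_z(x)=(x-z)/(x-\bar z)$, so that $|u|=1$ on $\bbR$. Since $u=1+(\bar z-z)/(x-\bar z)$, we have to prove that
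\begin{equation}\label{eq:u}
\Var X(u_z)\le r^2.
\end{equation}
Put $A=T(u)$ and $B=I-A\bar A$. As $\phi$ and $\psi$ are real, $T(\bar u)=\bar A$. Expanding \eqref{eq:andreief} to second order gives
$$
\Var X(u)=\Tr T(u\bar u)-\Tr T(u)T(\bar u)=\Tr B.
$$

We first show that $B$ has rank at most $r$. Complexify $W$. The space $W_0=\{w\in W:xw\in W\}$ has dimension at least $n-r$, and so has $(x-\bar z)W_0\subset W$. If $c^T\phi$ belongs to $(x-\bar z)W_0$, then $u\,c^T\phi\in W$, and hence $u\,c^T\phi=c^TA\phi$ by biorthogonality. Multiplying by $\bar u\psi^T$ and integrating gives $c^T=c^TA\bar A$. This proves the bound on the rank.

It follows that $P(s)=\det(I-sB)$ is a polynomial of degree at most $r$. It is real, because $A\bar A$ and $\bar AA$ have the same characteristic polynomial. For $0\le s\le1$, apply Lemma~\ref{lem:dia} to $q=\sqrt s\,u+\sqrt{1-s}\,\mathbf j$. Since $\int q\,\phi\psi^T\dd\mu=\sqrt s\,A+\sqrt{1-s}\,I\mathbf j$, we find
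$$
1\ge\left|\det\begin{pmatrix}\sqrt s\,A&\sqrt{1-s}\,I\\-\sqrt{1-s}\,I&\sqrt s\,\bar A\end{pmatrix}\right|=\big|\det\big(sA\bar A+(1-s)I\big)\big|=|P(s)|.
$$
Moreover $P(s)\ge0$ on $[0,1]$. Indeed, the block matrix of a quaternion matrix has non-negative determinant \cite{Al}: the determinant is real and does not vanish on the invertible quaternion matrices, which form a connected dense set containing $I$.

Markov's inequality \cite{BE} says that a polynomial of degree at most $r$ which is bounded by $1$ on $[-1,1]$ has derivative bounded by $r^2$ there. We apply it to $y\mapsto2P((1+y)/2)-1$ and obtain $\Tr B=-P'(0)\le r^2$.
\end{proof}

\begin{remark}
For $r=1$ the polynomial $P$ is linear, and so $\Var X(u)=1-|\EE\prod_ku(x_k)|^2$. This identity also follows from the determinantal formulas for ratios of characteristic polynomials, see \cite{ASW}.
\end{remark}

\begin{proof}[Proof that the constant is best possible]
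Let $n=r$ and let $\mu$ be the counting measure on $2r$ points $a_j,b_j$, indexed modulo $r$. Take $\phi_j=1_{a_j}+1_{b_j}$ and $\psi_j=1_{a_j}\pm1_{b_{j+1}}$. Only the two configurations $\{a_j\}$ and $\{b_j\}$ have non-zero weight, and the signs can be chosen so that the two weights are equal. After biorthogonalization this is an ensemble of defect at most $r$. Let $a_j\to\re z+\im z$ and $b_j\to\re z-\im z$. Then $u(a_j)\to-\ii$ and $u(b_j)\to\ii$, so $\Var X(u)\to r^2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:conc}]
We use the standard decomposition of $\cB_1$ into Poisson kernels, compare \cite{P,SW}. Let $p_y(t)=y/(\pi(t^2+y^2))$ and $U(\cdot,y)=p_y*f$. The function $\partial_y^2p_y(t)$ is even in $t$, has integral zero, and is bounded by $\frac2\pi|t+\ii y|^{-3}$. Hence
$$
|U_{yy}(s,y)|\le\frac2\pi\int_0^\infty\frac{|f(s+t)-2f(s)+f(s-t)|}{|t+\ii y|^3}\dd t,
\qquad
\int_0^\infty\!\!\int_\bbR|U_{yy}|\dd s\dd y\le\frac2\pi[f]_1 .
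$$
Since $f$ is continuous and vanishes at infinity, integration by parts gives $f(x)=\int_0^\infty yU_{yy}(x,y)\dd y$. Replace $y$ by $2y$ and use the identities $U_{yy}(\cdot,2y)=p_y*U_{yy}(\cdot,y)$ and $2\pi y\,p_y(x-s)=1-\re u_{s+\ii y}(x)$. This yields
$$
f(x)=\frac2\pi\int_0^\infty\!\!\int_\bbR U_{yy}(s,y)\big(1-\re u_{s+\ii y}(x)\big)\dd s\dd y.
$$
By Minkowski's inequality and \eqref{eq:u}, we have $\sqrt{\Var X(f)}\le4\pi^{-2}r[f]_1\le\frac r2[f]_1$.

Next, tilt the ensemble by $\ee^{tX(f)}$. This replaces $\mu$ by $\ee^{tf}\mu$. After a change of basis among the $\psi_j$, the result is a biorthogonal ensemble with the same $W$, and so with the same defect. The second derivative of $t\mapsto\log\EE\,\ee^{t\overline X(f)}$ is the variance of $X(f)$ in the tilted ensemble. It is therefore at most $r^2[f]_1^2/4$ for all $t$. Integrating twice finishes the proof.
\end{proof}

\section{Totally positive and symmetric ensembles}\label{sec:special}

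\subsection{Monotonicity of the variance}

For symmetric ensembles the next lemma is the positivity used in \cite{BD,D}. In the totally positive case we replace it by the FKG inequality, in the manner of Newman \cite{N}.

\begin{lemma}\label{lem:mono}
Consider a totally positive or symmetric ensemble. Let $f$ and $F$ be $C^1$ functions with $|f'|\le F'$ and $\EE X(F^2)<\infty$. Then $\Var X(f)\le\Var X(F)$.
\end{lemma}

\begin{proof}
In the symmetric case $K(x,y)=\sum_{j<n}\phi_j(x)\psi_j(y)$ is the kernel of an orthogonal projection. The claim then follows from \eqref{eq:varK}.

For the totally positive case, let $\Psi$ be a real $n\times M$ matrix whose maximal minors $\Delta_I$ are all non-negative. We need the inequality
\begin{equation}\label{eq:skandera}
\Delta_I\Delta_{I'}\le\Delta_{I\wedge I'}\Delta_{I\vee I'},
\end{equation}
where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum of increasing $n$-tuples. It is a known inequality for totally non-negative matrices \cite{Sk}, and we recall a proof.

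We may assume that $\Psi$ has rank $n$. Multiply $\Psi$ on the right by the matrix $(\ee^{-(i-j)^2/\eps})$, which has positive minors and tends to the identity as $\eps\to0$. In this way we may assume that all $\Delta_I>0$. The increasing tuples form a finite distributive lattice, so by telescoping it suffices to treat pairs $I,I'$ that both cover $I\wedge I'$. Then $I=S\cup\{b,c\}$, $I'=S\cup\{a,d\}$, $I\wedge I'=S\cup\{a,c\}$ and $I\vee I'=S\cup\{b,d\}$ with $a<b<c<d$. In this case \eqref{eq:skandera} follows from the Pl\"ucker relation
$$
\Delta_{Sac}\Delta_{Sbd}=\Delta_{Sab}\Delta_{Scd}+\Delta_{Sad}\Delta_{Sbc}.
$$

Now discard the $\mu$-null set of points $x$ for which $(x,\phi(x),\psi(x))$ is not in the support of the image of $\mu$ under this map. On the remaining set, both determinants have constant weak sign at \emph{all} ordered tuples, by continuity of the determinant. By \eqref{eq:skandera}, the density $\varrho$ of the ordered points with respect to $\mu^{\otimes n}$ satisfies $\varrho(x)\varrho(y)\le\varrho(x\wedge y)\varrho(x\vee y)$. The FKG inequality \cite{FKG}, in the form for product measures \cite{KR}, says that under such a density any two square integrable non-decreasing functions have non-negative covariance. Both $F+f$ and $F-f$ are non-decreasing. Hence
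$$
\Var X(F)-\Var X(f)=\Cov\big(X(F+f),X(F-f)\big)\ge0.\qedhere
$$
\end{proof}

\subsection{A Sobolev bound in the symmetric case}

\begin{lemma}\label{lem:sobolev}
For a symmetric ensemble of defect at most $r$ and a continuous $f\in H^s$ with $s>1/2$, we have $\Var X(f)\le C_sr^2\|f\|_{H^s}^2$.
\end{lemma}

\begin{proof}
We may assume that $s<1$. By \eqref{eq:varK}, we have $\Var X(f)=\iint|f(x)-f(y)|^2\dd\nu$ for a symmetric positive measure $\nu$, also for complex $f$. Let $I$ be an interval of length $\ell$ and center $c$, and put $z=c+\ii\ell$. For $x\in I$ and $|x-y|\ge\ell$ we have $|x-z|\le\frac32\ell$ and $|y-z|\le\frac52|x-y|$. Therefore
$$
|u_z(x)-u_z(y)|=\frac{2\ell|x-y|}{|x-z||y-z|}\ge\frac12 .
$$
By \eqref{eq:u}, it follows that $\nu\{x\in I,\ |x-y|\ge\ell\}\le4r^2$. We split the integral into the regions $|x-y|\ge1$ and $2^{-k}\le|x-y|<2^{1-k}$. Summing over dyadic intervals $I$, we find
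$$
\Var X(f)\le16r^2\sum_{|I|=1}\sup_If^2+4r^2\sum_{k\ge1}\sum_{|I|=2^{-k}}(\osc_{5I}f)^2 .
$$
For every interval $J$, the Sobolev embedding and scaling give
$$
(\osc_Jf)^2\le C_s|J|^{2s-1}\iint_{J\times J}\frac{|f(x)-f(y)|^2}{|x-y|^{1+2s}}\dd x\dd y.
$$
So the first sum is at most $C_s\|f\|^2_{H^s}$, and the $k$-th term of the second is at most $C_s2^{-k(2s-1)}\|f\|^2_{H^s}$.
\end{proof}

\section{The geometry of the symbols}\label{sec:symbol}

This section is deterministic. Let $a$ and $b$ be non-degenerate real Laurent polynomials, and for polynomials $f,g$ put $\sigma_{a,b}(f,g)=\sum_{k\ge1}k[f\circ a]_k[g\circ b]_{-k}$. Let $E\subset\bbR$ be a compact interval. We say that the pair $(a,b)$ is \emph{bounded on $E$} if, for some $C$ and all polynomials $f$ and $g$,
$$
|\sigma_{a,b}(f,g)|\le C\|f\|_{C^2(E)}\|g\|_{C^2(E)}.
$$
Let $U_0(a)$ and $U_\infty(a)$ be the components of $0$ and of $\infty$ in the complement of $a^{-1}(E)$ in the Riemann sphere.

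\begin{lemma}\label{lem:disjoint}
If $(a,b)$ is bounded on $E$, then $U_\infty(a)\cap U_0(b)=\emptyset$.
\end{lemma}

\begin{proof}
The form $\sigma_{a,b}$ extends continuously and complex bilinearly to $C^2(E)$. So the function
$$
H(z,w)=\sigma_{a,b}\big((z-\cdot)^{-1},(w-\cdot)^{-1}\big)
$$
is holomorphic on $(\bbC\setminus E)^2$. For large $z$ and $w$ we can expand in geometric series. This shows that $H$ is given by the series that defines $\sigma_{a,b}$, with Laurent coefficients taken on the unit circle.

Let $\alpha_i(z)$ be the roots of $a(\zeta)=z$ near $\infty$, and let $\beta_j(w)$ be the roots of $b(\zeta)=w$ near $0$. Factor $z-a(\zeta)$ and $w-b(\zeta)$ and take logarithmic derivatives in $z$ and $w$. For $k\ge1$ this gives
$$
\Big[\frac1{z-a}\Big]_k=-\frac1k\,\partial_z\sum_i\alpha_i(z)^{-k},\qquad
\Big[\frac1{w-b}\Big]_{-k}=-\frac1k\,\partial_w\sum_j\beta_j(w)^k .
$$
Summing over $k$, we obtain
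\begin{equation}\label{eq:H}
H=-\partial_z\partial_w\log\Phi,\qquad\Phi(z,w)=\prod_{i,j}\big(\alpha_i(z)-\beta_j(w)\big).
\end{equation}

Suppose that the open set $U_\infty(a)\cap U_0(b)$ contains a point $\zeta_*$. We may assume that $\zeta_*\neq0,\infty$ and that $z_*=a(\zeta_*)$ and $w_*=b(\zeta_*)$ are not critical values of $a$ and $b$, respectively. Join a point near $\infty$ to $\zeta_*$ by a path in $U_\infty(a)$ that avoids the poles of $a$ and the preimages of its critical values. The image of this path under $a$ lies in $\bbC\setminus E$. All $\alpha_i$ continue analytically along it, and one of them ends at the value $\zeta_*$. Do the same for $b$, with a path in $U_0(b)$ that starts near $0$.

The identity \eqref{eq:H}, multiplied by $\Phi^2$, is preserved under this continuation. So it holds near $(z_*,w_*)$, where now $\Phi(z_*,w_*)=0$. All $\alpha_i'$ and $\beta_j'$ are non-zero there, so the zero set of $\Phi$ is locally a finite union of graphs $w=h(z)$ with $h'\neq0$. At a generic point of such a graph, $\Phi$ equals $(w-h(z))^\kappa$ times a non-vanishing function, with $\kappa\ge1$. Then $H$ equals $-\kappa h'(z)/(w-h(z))^2$ plus a holomorphic function. This contradicts the holomorphy of $H$.
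\end{proof}

\begin{proposition}\label{prop:curves}
Suppose that $(a,a)$, $(b,b)$ and $(a,b)$ are bounded on $E$. Then $a$ and $b$ have curves $\Gamma_a$ and $\Gamma_b$ as in Theorem~\ref{th:GFF}(a), and they map these curves into $E$. The interior of $\Gamma_b$ is contained in that of $\Gamma_a$. For polynomials $f$ and $g$, the form $\sigma_{a,b}(f,g)$ is given by \eqref{eq:green} with the symbols $a$ and $b$.
\end{proposition}

\begin{proof}
The set $a^{-1}(E)$ is a finite planar graph in $\bbC\setminus\{0\}$ whose edges are regular analytic arcs. By Lemma~\ref{lem:disjoint}, the points $0$ and $\infty$ lie in different faces. So the graph contains a cycle $\Gamma_a$ that separates them. Let $D_a$ be its interior.

Every face contains a pole of $a$, since otherwise $\im a$ would vanish on it by the maximum principle. Thus $U_0(a)$ and $U_\infty(a)$ are the only faces, and $\overline{D_a}=\overline{U_0(a)}$. This determines $\Gamma_a$ among the separating Jordan curves in $a^{-1}(E)$. As $E$ may be enlarged, it is unique among those in $a^{-1}(\bbR)$.

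By uniqueness, complex conjugation preserves $\Gamma_a$. It acts as a non-trivial involution of the curve, with a fixed point on each half-axis. Hence it has exactly two fixed points and exchanges the two arcs between them. The same reasoning applies to $b$.

Apart from a nowhere dense set, the open set $D_b\setminus\overline{D_a}$ lies in $U_\infty(a)\cap U_0(b)$. So it is empty by Lemma~\ref{lem:disjoint}, and $D_b\subset D_a$.

Finally, put $F=f\circ a$, $G=g\circ b$ and $G_-(\zeta)=\sum_{k\ge1}[G]_{-k}\zeta^{-k}$. Orient the curves counterclockwise. By the residue theorem,
$$
\sigma_{a,b}(f,g)=\frac1{2\pi\ii}\oint_{\Gamma_a}G_-\dd F,\qquad
G_-(\zeta)=\frac1{2\pi\ii}\oint_{\Gamma_b}\log\Big(1-\frac\omega\zeta\Big)\dd G(\omega),
$$
where the second formula is for large $\zeta$. Since $\dd G$ is real on $\Gamma_b$ and has integral zero,
$$
\im G_-(\zeta)=-\frac1{2\pi}\oint_{\Gamma_b}\log|\zeta-\omega|\dd G(\omega).
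$$
Both sides are harmonic outside $\overline{D_b}$ and continuous up to $\Gamma_b$. So the equality holds on $\bbC\setminus D_b$, which contains $\Gamma_a$. Since $\dd F$ is real on $\Gamma_a$ and $\sigma_{a,b}(f,g)$ is real,
$$
\sigma_{a,b}(f,g)=\frac1{2\pi}\oint_{\Gamma_a}\im G_-\dd F=-\frac1{4\pi^2}\oint_{\Gamma_a}\oint_{\Gamma_b}\log|\zeta-\omega|\dd G(\omega)\dd F(\zeta).
$$
On the curves, $F$ and $G$ are invariant under conjugation, which reverses the orientation. Folding the lower halves onto the upper halves gives \eqref{eq:green}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:GFF}}

Define the seminorm
$$
\|f\|_m=\limsup_{n\to\infty}\sqrt{\Var X_m(f)} .
$$
Let $\mathcal S$ be the space of sums of a polynomial and a function in $C_c^\infty(\bbR)$.

\begin{lemma}\label{lem:local}
In the setting of Theorem~\ref{th:main}, there are a compact interval $E$ and a constant $C$ such that, for every level $m$,
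\begin{equation}\label{eq:C2}
\|f\|_m\le C\|f\|_{C^2(E)},\qquad f\in\mathcal S.
\end{equation}
If the level is totally positive or symmetric, then for all $f$ of type (ii),
\begin{equation}\label{eq:C1}
\|f\|_m\le C\sup_E|f'|.
\end{equation}
\end{lemma}

\begin{proof}
It is enough to treat one level at a time. Suppose first that the level is confined. Take $E=[-R-1,R+1]$ and a smooth $\chi$, supported in $E$, with $\chi=1$ on $[-R,R]$. For $f\in\mathcal S$, the function $g=(1-\chi)f$ is again in $\mathcal S$. So all moments of $\overline X_m(g)$ are bounded in $n$, by Theorem~\ref{th:duits} and \eqref{eq:conc}. Let $Y$ and $Y'$ be independent copies of $X_m(g)$. Both vanish with probability tending to one. Hence, for each $k\ge1$,
$$
\|\overline X_m(g)\|_{L^k}\le\|Y-Y'\|_{L^k}\le2\,\PP(Y\neq Y')^{1/(2k)}\,\|\overline X_m(g)\|_{L^{2k}}\to0 .
$$
Applying \eqref{eq:conc} to $\chi f$, we obtain
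\begin{equation}\label{eq:Lk}
\limsup_{n\to\infty}\|\overline X_m(f)\|_{L^k}\le C_k\rho\,[\chi f]_1\le C_k'\|f\|_{C^2(E)}.
\end{equation}
The case $k=2$ is \eqref{eq:C2}.

Now suppose that the level is totally positive or symmetric. Let $A=\sum_l|a^{(m)}_l|$, choose $L>A$ and take $E=[-L,L]$. By \eqref{eq:sigma}, we have $\|x^j\|_m^2\le\rho jA^{2j}$. If $f$ is of type (ii), there is a constant $C_f$ such that, for all large $k$,
$$
|f'(x)|\le\sup_E|f'|+C_f(x/L)^{2k},\qquad x\in\bbR .
$$
We apply Lemma~\ref{lem:mono} with $F$ a primitive of the right-hand side. This gives
$$
\|f\|_m\le\|x\|_m\sup_E|f'|+\frac{C_f\|x^{2k+1}\|_m}{(2k+1)L^{2k}}.
$$
The last term tends to zero as $k\to\infty$. This proves \eqref{eq:C1}, and hence also \eqref{eq:C2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f$ be admissible for level $m$, and let $f_\eps$ be its convolution with a smooth compactly supported mollifier. We claim that $\|f-f_\eps\|_m\to0$ as $\eps\to0$.

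For polynomials this follows from \eqref{eq:C2}. For compactly supported $f\in\cB_1$ it follows from \eqref{eq:conc}, because $[f-f_\eps]_1\to0$ by dominated convergence. For type (ii) it follows from \eqref{eq:C1}, and for type (iii) from Lemma~\ref{lem:sobolev}.

The function $f_\eps$ is smooth. It belongs to $\mathcal S$, or else the level is totally positive or symmetric and $f_\eps$ is of type (ii). Choose polynomials that converge to $f_\eps$ in $C^2(E)$. By Lemma~\ref{lem:local}, they also converge to $f_\eps$ in $\|\cdot\|_m$.

Thus every admissible function is a limit of polynomials in $\|\cdot\|_m$. Any finite linear combination of the variables $\overline X_m(f)$ is therefore arbitrarily close in $L^2$, for large $n$, to a combination with polynomial test functions. By Theorem~\ref{th:duits}, the latter converges to a centered Gaussian together with its variance. Hence so does the former.
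\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:GFF}]
For polynomials and $m\le m'$, the Cauchy--Schwarz inequality and \eqref{eq:C2} give
$$
|\sigma_{m,m'}(f,g)|\le\|f\|_m\|g\|_{m'}\le C^2\|f\|_{C^2(E)}\|g\|_{C^2(E)}.
$$
So Proposition~\ref{prop:curves} applies. It proves (a) and (b), and it proves (c) for polynomials.

The right-hand side of \eqref{eq:green} is continuous on $C^1(E)\times C^1(E)$. The left-hand side is continuous for $\|\cdot\|_m$ and $\|\cdot\|_{m'}$. By the approximations in the previous proof, \eqref{eq:green} holds for $f_\eps$ and $g_\eps$, and $\sigma_{m,m'}(f_\eps,g_\eps)\to\sigma_{m,m'}(f,g)$. If $f$ and $g$ are $C^1$, then their mollifications also converge in $C^1(E)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:compare}}

For polynomial $f_m$ the statement is \cite[Theorem 2.2]{D}. In that case the cumulants of order at least two are bounded in $n$, by \cite[Corollary 5.6]{D} applied with one family of matrices equal to zero. Boundedness of the centered moments is all that the proof of \eqref{eq:Lk} needs from Theorem~\ref{th:duits}. So \eqref{eq:Lk} holds in both models, with a common interval $E$.

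Together with \eqref{eq:conc} and mollification, this shows that for each $k$ the variable $\sum_m\overline X_m(f_m)$ is arbitrarily close in $L^k$, for large $n$, to a polynomial statistic. The same polynomials work for both models, and the statement follows. \qed

\subsection{Proof of Theorem~\ref{th:sharp}}

We attach a chain of clusters at very small scales to a well-behaved ensemble on $[0,1]$. The chain is invisible to the limit \eqref{eq:toeplitz}. In case (a) it contains a single hole, whose position is felt by every cluster.

\subsubsection*{The ensembles}
For $0<\delta<1$, let $\lambda_{2j}=j$, $\lambda_{2j+1}=j+\delta$ and $\lambda_j'=j-\lambda_j$. Both sequences $\lambda_j$ and $\lambda'_j$ are strictly increasing, and both increase by $1$ when $j$ increases by $2$. Let $\mu$ be a finite measure on $(0,1]$ with infinite support. Consider the ensemble with density proportional to
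\begin{equation}\label{eq:muntz}
\det\big(x_i^{\lambda_j}\big)_{i,j=0}^{n-1}\det\big(x_i^{\lambda_j'}\big)_{i,j=0}^{n-1}.
\end{equation}
Generalized Vandermonde determinants are positive at ordered positive arguments, so this ensemble is totally positive. For $\delta=1/2$ it is symmetric.

All leading minors of the Gram matrix are positive. So there are unique functions $\pi_j=x^{\lambda_j}+\sum_{i<j}c_{ji}x^{\lambda_i}$ orthogonal to $x^{\lambda'_0},\dots,x^{\lambda'_{j-1}}$. Let $\phi_j$ be any non-zero multiple of $\pi_j$, and let $\psi_j$ be the dual function in the span of $x^{\lambda'_0},\dots,x^{\lambda'_j}$. Multiplication by $x$ raises the index of each monomial by two. Hence Assumption~\ref{ass} holds with $\rho=2$.

\subsubsection*{Lebesgue measure}
Let $\mu$ be Lebesgue measure on $(0,1]$. As for the M\"untz--Legendre polynomials \cite{BE}, put
$$
R_j(s)=\frac{\prod_{i<j}(s+\lambda_i'+1)}{\prod_{i\le j}(s-\lambda_i)},\qquad
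\phi_j(x)=\sum_{i\le j}x^{\lambda_i}\operatorname*{Res}_{s=\lambda_i}R_j(s).
$$
Then $\int_0^1\phi_j(x)x^{-s-1}\dd x=-R_j(s)$ for $\re s<0$. This vanishes at $s=-\lambda_i'-1$ for $i<j$, so $\phi_j=\kappa_j\pi_j$ with $\kappa_j>0$. The recurrence becomes $R_j(s-1)=\sum_{|l|\le2}\JJ_{j,j+l}R_{j+l}(s)$.

Put $s=jv/2$ with $v$ fixed and not real, and let $\zeta=(v+1)/(v-1)$. As $j\to\infty$, uniformly in $\delta$, we have $R_{j+l}(s)/R_j(s)\to\zeta^l$ and
$$
\frac{R_j(s-1)}{R_j(s)}=\frac{(s+\lambda_0')(s+\lambda_1')(s-\lambda_0)(s-\lambda_1)}{(s+\lambda_j')(s+\lambda_{j+1}')(s-\lambda_{j+1})(s-\lambda_{j+2})}\to\frac{v^4}{(v^2-1)^2}=\frac{(1+\zeta)^4}{16\zeta^2}=a(\zeta).
$$
Five distinct values of $v$ give a linear system for the $\JJ_{j,j+l}$ whose matrix has an invertible limit. Therefore
\begin{equation}\label{eq:leb}
\JJ_{j,j+l}\to a_l\quad\text{as }j\to\infty,\text{ uniformly in }\delta .
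\end{equation}

\subsubsection*{Adding the clusters}
Let $d$ be even, let $n\ge d$ and let $0<2\eps<\eta<1$. Put $\tau_i=\eps^{d+1-i}$ for $0\le i\le d+1$. Define weights by $w_0=1$, $w_{i+1}=\frac43\eps^iw_i$ for $i<d$, and $w_{d+1}=\eps^{d-1/2}w_d$. We take
\begin{equation}\label{eq:mu}
\mu=\sum_{i=0}^dw_i\big(\delta_{\tau_i}+2^{-i}\delta_{2\tau_i}\big)+w_{d+1}\,x^{-d}1_{[\eta,1]}(x)\dd x ,
\end{equation}
where $\delta_\tau$ is the point mass at $\tau$. We call $\{\tau_i,2\tau_i\}$ cluster $i$, and $[\eta,1]$ cluster $d+1$. Order the points as $x_0<\dots<x_{n-1}$ and write $x_j=\tau_{i_j}y_j$, where $i_j$ is the cluster of $x_j$.

Let $\eps\to0$ with all other parameters fixed. In the expansion of a determinant in \eqref{eq:muntz}, the dominant terms are those that give the exponents to the clusters in increasing order. Thus, uniformly in the $y_j$,
\begin{equation}\label{eq:block}
\det\big(x_i^{\lambda_j}\big)=\prod_j\tau_{i_j}^{\lambda_j}\Big(\prod_c\det\big(y_l^{\lambda_j}\big)_{l,j:\;i_l=i_j=c}+o(1)\Big),
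\end{equation}
and likewise for $\lambda'$. Since $\lambda_j+\lambda_j'=j$, the dependence of the weight on $\eps$ is to leading order through $\prod_j\tau_{i_j}^jw_{i_j}$. Moving point $j$ from cluster $i$ to cluster $i+1$ multiplies this by $\frac43\eps^{i-j}$ if $i<d$, and by $\eps^{d-1/2-j}$ if $i=d$. So only those configurations survive in which
$$
i_j\in\{j,j+1\}\ \text{ for }j<d,\qquad i_j=d+1\ \text{ for }j\ge d .
$$
The law of $(i_j,y_j)_j$ converges in total variation. Under the limit law, the first $d$ points are independent of the others. As $\lambda_{j+d}=\lambda_j+d/2$ and $\lambda'_{j+d}=\lambda'_j+d/2$, the others form the ensemble \eqref{eq:muntz} with $n-d$ points for Lebesgue measure on $[\eta,1]$.

The weight of the first $d$ points is a product over the clusters $i\le d$. After including the factors $\frac43$, cluster $i$ contributes as follows.
\begin{center}
\begin{tabular}{l|l}
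contents of cluster $i$&weight\\\hline
empty&$1$\\
point $i$ only&$1$ at $\tau_i$, and $1$ at $2\tau_i$\\
point $i-1$ only&$\frac43$ at $\tau_i$, and $\frac23$ at $2\tau_i$\\
points $i-1$ and $i$&$\theta=\frac23(2^\delta-1)(2^{1-\delta}-1)$
\end{tabular}
\end{center}

We also need the recurrence coefficients. By Heine's formula, with $x_l=x$,
$$
\pi_l(x)=\frac{\int\det(x_i^{\lambda_j})_{i,j=0}^l\det(x_i^{\lambda_j'})_{i,j=0}^{l-1}\prod_{i<l}\dd\mu(x_i)}{\int\det(x_i^{\lambda_j})_{i,j=0}^{l-1}\det(x_i^{\lambda_j'})_{i,j=0}^{l-1}\prod_{i<l}\dd\mu(x_i)} .
$$
For $l\ge d$ and $x\in[\eta,1]$, apply \eqref{eq:block} with $x$ in the top cluster. The contribution of the first $d$ points cancels, and we find $\pi_{j+d}(x)\to x^{d/2}\pi_j^\eta(x)$. Here $\pi_j^\eta$ belongs to Lebesgue measure on $[\eta,1]$. These limits are linearly independent, so the recurrence coefficients in row $j+d$ converge to those in row $j$ for the $\pi^\eta_j$, for each $j\ge2$. As $\eta\to0$, the Gram matrices converge entrywise, and the latter coefficients tend to those for Lebesgue measure on $(0,1]$. We normalize by $\phi_{j+d}=\kappa_j\pi_{j+d}$.

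\subsubsection*{Choice of the parameters}
For $k\ge2$, let $d=2^k$ and $n=2d$. In case (b), take $\delta=1/2$. In case (a), take $\delta$ so small that under the limit law the probability of a doubly occupied cluster $i\le d$ is at most $1/k$. This is possible because $\theta\to0$ as $\delta\to0$. Next choose $\eta$, and then $\eps$, so small that:
\begin{itemize}
\item the rows $n+l$ of $\JJ$ with $|l|\le k$ are within $1/k$ of the rows $d+l$ for Lebesgue measure;
\item the law of $(i_j,y_j)_j$ is within $1/k$ of the limit law in total variation;
\item $10\eps$ is smaller than $1$ and than all the $\tau_i$ used for smaller $k$.
\end{itemize}
We use the measure \eqref{eq:mu} for these values of $n$, and Lebesgue measure with $\delta=1/2$ for all other $n$. Then \eqref{eq:toeplitz} holds by \eqref{eq:leb}.

Write $\tau_i^{(k)}$, $0\le i\le 2^k$, for the scales used at stage $k$. The intervals $[\tau_i^{(k)}/2,3\tau_i^{(k)}]$ are pairwise disjoint. Adding an independent variable does not increase a concentration function. So it suffices to find $f$ such that, under the limit law, the sum $S_k=\sum_{j<d}f(x_j)$ satisfies
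\begin{equation}\label{eq:spread}
\sup_c\PP(|S_k-c|\le M)\to0\quad\text{as }k\to\infty,\text{ for each }M .
\end{equation}

\subsubsection*{Proof of (a)}
Take $\varphi\in C_c^\infty(1,3)$ with $\varphi(2)=1$, and put
$$
f(x)=\sum_{k\ge2}k2^{-k}\sum_{i=0}^{2^k}\varphi\big(x/\tau_i^{(k)}\big).
$$
This function is continuous and compactly supported. The terms have disjoint supports, so at most three of them contribute to any second difference. By dilation invariance,
$$
[f]_p^p\le3^{p-1}[\varphi]_p^p\sum_{k\ge2}(2^k+1)(k2^{-k})^p<\infty,\qquad p>1 .
$$

We have $S_k=kZ/d$, where $Z$ is the number of points at the upper atoms $2\tau_i$. Condition on the event that no cluster $i\le d$ is doubly occupied. Then exactly one cluster $h\in\{0,\dots,d\}$ is empty. Cluster $i$ contains point $i$ if $i<h$, and point $i-1$ if $i>h$. By the table, each occupied cluster has total weight $2$, so $h$ is uniformly distributed.

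Given $h$, the clusters choose their atoms independently. The upper atom has probability $1/2$ for $i<h$ and $1/3$ for $i>h$. Hence $Z/d$ converges in distribution to the uniform law on $[1/3,1/2]$. This proves \eqref{eq:spread}.

\subsubsection*{Proof of (b)}
Points have zero capacity for $H^{1/2}$. So there are continuous functions $0\le f_k\le1$ with $\|f_k\|_{H^{1/2}}\le2^{-k}$ that equal $1$ at both atoms of each even cluster $i\le d$ of stage $k$, and that are supported in the corresponding intervals $[\tau_i^{(k)}/2,3\tau_i^{(k)}]$. The function $f=\sum_k2^{-k/4}f_k$ is continuous, compactly supported and in $H^{1/2}$. We have $S_k=d^{-1/4}Z'$, where $Z'$ is the number of $j<d$ for which $i_j$ is even.

Condition on the $i_j$ with $j$ odd. The weight of cluster $i$ involves only the points $i-1$ and $i$, so the $i_j$ with $j$ even are then independent. By the table, each of them takes both of its values with probability at least an absolute constant $c_0>0$. So $Z'$ is conditionally a constant plus a sum of $d/2$ independent Bernoulli variables, with total variance of order $d$. The Berry--Esseen theorem now gives \eqref{eq:spread}. \qed

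\end{document}
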